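\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\NP}{\mathfrak N}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[]{Stable blowup for supercritical wave maps into perturbed spheres without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study wave maps from $\R^{1+d}$, $d\ge3$, into the $d$-sphere with an arbitrary metric close to the round one. No symmetry is imposed on the metric or on the data. We prove that all data near those of the ground state lead to blowup in finite time. Modulo Lorentz transformations, the solution approaches a set of self-similar solutions, which correspond to critical points of a function on the sphere. For analytic, generic, and rotationally symmetric metrics the blowup profile is unique, and every minimum of this function yields a stable self-similar solution. For general smooth metrics the profile need not be unique. We also show that the co-rotational solutions of Donninger, Sch\"orkhuber and Wittenstein can be either stable or unstable once the symmetry is dropped.
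\end{abstract}

\maketitle

\section{Introduction}

Let $(N,h)$ be a Riemannian manifold. A map $U:\R^{1+d}\to N$ on Minkowski space is a \emph{wave map} if it is stationary for the action $\int h(\partial^\mu U,\partial_\mu U)\,dt\,dx$. In a chart with Christoffel symbols $\Gamma$ this means
\begin{equation}\label{WM}
\Box U+\Gamma(U)(\partial^\mu U,\partial_\mu U)=0,\qquad \Box=-\partial_t^2+\Delta .
\end{equation}
The rescaling $U\mapsto U(\cdot/\lambda)$ preserves solutions and multiplies the energy by $\lambda^{d-2}$. The problem is therefore supercritical for $d\geq3$, which we assume from now on. Put $c:=d-2$. For the round sphere $(\Sp^d,h_0)$ there is an explicit \emph{ground state},
\[
U_*(t,x)=\frac{(-2\sqrt c\,tx,\ ct^2-|x|^2)}{ct^2+|x|^2}=V_*\Big(\frac{x}{-t}\Big),\qquad V_*(\xi):=\frac{(2\sqrt c\,\xi,\ c-|\xi|^2)}{c+|\xi|^2},
\]
which is smooth except at the origin of $\R^{1+d}$.

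Donninger, Sch\"orkhuber and Wittenstein \cite{DSW} showed that this solution persists under small rotationally symmetric deformations of the metric, and that it is then stable under co-rotational perturbations. The purpose of the present paper is to remove both symmetry assumptions. This changes the dynamics. Rotations of the target cease to be symmetries, and the profile drifts slowly through the rotated copies of $U_*$ until the geometry selects one of them.

\subsection{The main results}
Fix an integer $k>\frac d2+1$. We write $B_r\subset\R^d$ for the ball of radius $r$ about $0$, $\mc H^k_r:=H^k(B_r)\times H^{k-1}(B_r)$, $U[t]:=(U(t,\cdot),\partial_tU(t,\cdot))$ and $\Lambda:=\xi\cdot\nabla$. Further, $\NP:=V_*(0)$ is the north pole, $O(d)\subset O(d+1)$ is its stabilizer, and
\[
\mc C:=\{t<0,\ |x|\le -t\},\qquad \mc O:=\{t<|x|/4\}.
\]

\begin{definition}
A \emph{perturbed sphere of size $\epsilon$} is $\Sp^d$ with a smooth metric $h$ such that $\|h-h_0\|_{C^m}\le\epsilon$, where $m:=k+2d+14$. The \emph{renormalized energy} of a map $V:\overline{B_1}\to\Sp^d$ is
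\[
\mc E_h(V):=\tfrac12\big\langle\chi_0,\,|\nabla V|_h^2-|\Lambda V|_h^2\big\rangle,\qquad
\chi_\lambda:=\frac{(1-|\xi|^2)_+^{\lambda-\frac{d-1}2}}{\Gamma(\lambda-\frac{d-3}2)},
\]
where the distribution $\chi_\lambda$ is defined by analytic continuation in $\lambda$. We set $\sigma_d:=1$ for $d=3,4$ and $\sigma_d:=-1$ for $d\ge5$.
\end{definition}

Our first result describes the self-similar solutions.

\begin{theorem}\label{Th:exist}
There is an $\epsilon^*>0$ such that every perturbed sphere of size $\epsilon\le\epsilon^*$ admits maps $V_R:\overline{B_6}\to\Sp^d$, $R\in O(d+1)$, with $\|V_R-RV_*\|_{C^{k+2}}\lesssim\epsilon$ and the following properties.
\begin{itemize}
\item[i)] The formula $\mc A_h(R\NP):=\sigma_d\,\mc E_h(V_R)$ defines a smooth function on $\Sp^d$.
\item[ii)] $V_R(\frac x{-t})$ is a wave map if and only if $R\NP$ is a critical point of $\mc A_h$. In this case it extends to a smooth wave map $U_R:\mc O\to\Sp^d$ which is homogeneous of degree $0$ and whose gradient blows up at the origin.
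\end{itemize}
\end{theorem}

Blowup near the ground state is stable for \emph{every} such metric.

\begin{theorem}\label{Th:blowup}
If $\epsilon^*$ is small enough, the following holds for every perturbed sphere of size $\epsilon^*$, every $R_0\in O(d+1)$ and all data $(U_0,U_1):B_2\to T\Sp^d$ with
\[
\|(U_0,U_1)-R_0U_*[-1]\|_{\mc H^k_2}\le\epsilon^* .
\]
There is a point $z_*=(T,X)$, $|z_*|\lesssim\epsilon^*$, such that the wave map $U$ with $U[-1]=(U_0,U_1)$ exists on $(z_*+\mc C)\cap\{t\ge-1\}$ and its gradient blows up at $z_*$. Moreover, there are Lorentz transformations $\ell(\mu)$ and matrices $R(\mu)\in O(d+1)$, $0<\mu\le\frac12$, with $\log\|\ell(\mu)\|\lesssim|\log\mu|^{1/2}$ and
\begin{equation}\label{conv}
\big\|U\big(z_*+\mu\,\ell(\mu)\,\cdot\big)[-1]-(V_{R(\mu)},\Lambda V_{R(\mu)})\big\|_{\mc H^k_1}\to0\qquad(\mu\to0).
\end{equation}
All limit points of $R(\mu)\NP$ are critical points of $\mc A_h$ with the same critical value.
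\end{theorem}

For large classes of metrics a single profile is selected.

\begin{theorem}\label{Th:stable}
In the setting of Theorem \ref{Th:blowup}, assume that
\begin{center}
(a) $h$ is real analytic,\quad or (b) $\mc A_h$ is a Morse function,\quad or (c) $h$ is $O(d)$-invariant.
\end{center}
\begin{itemize}
\item[i)] One can take $\ell(\mu)=\ell$ and $R(\mu)=R'$ constant in \eqref{conv}. If the critical point $R'\NP$ is nondegenerate, the convergence holds with a rate $O(\mu^\omega)$, $\omega>0$.
\item[ii)] If $R\NP$ is a local minimum of $\mc A_h$, then $U_R$ is \emph{stable}. That is, for every $\delta'>0$ there is a $\delta>0$ such that for all data $\delta$-close to $U_R[-1]$ in $\mc H^k_2$ one can achieve $|z_*|+|\ell-I|+|R'-R|<\delta'$. If the data are given on $\R^d$ and are $\delta$-close to $U_R[-1]$ in $H^k\times H^{k-1}$ on every ball of radius $2$, then $U$ exists on $([-1,T]\times\R^d)\setminus\{z_*\}$ and
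\[
U(z_*+\mu\,\cdot)\to U_{R'}\circ\ell^{-1}\quad\text{in }C^1_{\rm loc}(\{t\le0\}\setminus\{0\}).
\]
\item[iii)] Condition (b) holds for a $C^\infty$-open and dense set of the metrics with $\|h-h_0\|_{C^m}<\epsilon^*$.
\end{itemize}
\end{theorem}

Since $\mc A_h$ attains its minimum, each of these targets has a stable self-similar solution. It need not be the symmetric one. The targets of \cite{DSW} are
\[
h_\epsilon=du^2+\sin^2(u)\,(1+\epsilon\alpha(u))^2\,d\Omega^2 ,
\]
where $\alpha\ge0$ is smooth, even, $2\pi$-periodic and nontrivial, with $\alpha(0)=\alpha(\pi)=0$. Call such $\alpha$ \emph{admissible}.

\begin{corollary}\label{Cor}
For $h=h_\epsilon$ and small $|\epsilon|$, the solution $U_I$ is the one constructed in \cite[Theorem 1.2]{DSW}, translated in time. There is a linear functional $\mc I$, nonzero for an open and dense set of admissible $\alpha$, such that for sufficiently small $|\epsilon|$:
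\begin{itemize}
\item[i)] if $\epsilon\,\mc I(\alpha)>0$, then $U_I$ is stable, and perturbed solutions converge to a Poincar\'e transform of $U_I$ with a rate $O(\mu^\omega)$;
\item[ii)] if $\epsilon\,\mc I(\alpha)<0$, then there are arbitrarily small perturbations for which the limit $U_{R'}$ has $\mc A_h(R'\NP)<\mc A_h(\NP)$, with $R'\NP$ outside a fixed neighborhood of $\NP$.
\end{itemize}
For $d=3$ we have $\mc I(\alpha)=\frac{4\pi}3\big(\alpha''(\frac\pi2)-2\alpha(\frac\pi2)\big)$.
\end{corollary}

Finally, we show that the extra assumption in Theorem \ref{Th:stable} cannot be dropped, and that closeness in $C^2$ does not preserve the spectral stability of the ground state.

\begin{theorem}\label{Th:sharp}
Let $d=3$ and $\epsilon>0$.
\begin{itemize}
\item[i)] There are a perturbed sphere of size $\epsilon$ and smooth data as in Theorem \ref{Th:blowup} such that the limit points of $R(\mu)\NP$ fill a circle and $U(z_*+\mu\,\cdot)$ has no limit in $C^1_{\rm loc}(\mc C)$.
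\item[ii)] There is a smooth $O(3)$-invariant metric with $\|h-h_0\|_{C^2}\le\epsilon$ that has a smooth co-rotational self-similar solution on $\mc C$, with profile $\epsilon$-close to $V_*$ in $C^1(\overline{B_1})$, whose linearization has a smooth co-rotational mode with exponent $\lambda\notin\R$, $\Re\lambda>0$.
\end{itemize}
\end{theorem}

\begin{remark}(Minimal spheres)
For $d=3$ one has $\mc E_h(V)=\frac14\int_{\Sp^2}|d(V|_{\Sp^2})|_h^2$. A self-similar profile restricts to a harmonic map on $\partial B_1$, so the critical values of $2\mc A_h$ are areas of minimal spheres. Among these spheres, Theorem \ref{Th:stable} associates stable blowup with those of least area.
\end{remark}

\begin{remark}(Function spaces)
We need $k>\frac d2+1$, compared with $k>d+2$ in \cite{DSW} and a threshold of order $d^{3/2}$ in \cite{DM2}. On the other hand, our convergence statements are local in the rescaled variables, and we do not treat the global homogeneous norms of \cite{DSW}. Solutions are understood in the class $H^k\times H^{k-1}$. They are unique, and smooth if the data are.
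\end{remark}

\begin{remark}(Open points)
The value of $m$ is not optimized. We also do not know whether every smooth perturbed sphere has an individual stable profile.
\end{remark}

\subsection{Self-similar blowup for wave maps - Earlier work}
The solution $U_*$ goes back to Shatah \cite{Sha} and Turok and Spergel \cite{TS} for $d=3$, and to Bizo\'n and Biernat \cite{BB} for $d\ge4$. For its co-rotational stability we refer to \cite{Don,CDG} and, on the whole space, to Glogi\'c \cite{Glo}. Mode stability without symmetry was proved by Weissenbacher, Koch and Donninger \cite{WKD} for $d=3$ and by Donninger and Moscatelli \cite{DM1} for $d\ge4$. The latter authors deduced the nonlinear stability of $U_*$ for the round metric \cite{DM2}. Their paper and \cite{DSW} are the closest predecessors of this work. Mode stability is the only result from this literature on which Theorems \ref{Th:exist}--\ref{Th:stable} rely.

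For other rotationally symmetric targets, equivariant profiles are studied in \cite{CST,Ger,DG}. Wittenstein \cite{Wit} obtained the analogue of \cite{DSW} for the harmonic map heat flow, and Kadar and Kehrberger \cite{KK} study stability outside the light cone of a singularity. We are not aware of a previous stability result for self-similar wave maps into a target without symmetry.

Several ideas below have precedents. The energy $\mc E_h$ is an analytically continued version of the weighted energy of Antonini and Merle \cite{AM}, and for odd $d$ it is related to B\'erard's functional \cite{Ber}. White \cite{Wh1} used a finite-dimensional reduction to find minimal spheres in nearly round metrics. Proving uniqueness of blowup limits by the {\L}ojasiewicz inequality goes back to Simon \cite{Sim}. Spiralling counterexamples are known for harmonic maps \cite{Wh2} and for critical wave maps \cite{EM}. A top-order energy estimate with a compact remainder is also the basis of the linear theory in \cite{DM2}.

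\subsection{Outline of the proof}
In similarity coordinates, the linearization about $U_*$ has the eigenvalue $1$, due to translations, and the eigenvalue $0$, due to Lorentz transformations and rotations of the target.

\subsubsection{Self-similar profiles}
For every $R$ we solve the profile equation up to an error $\zeta_R$ in the kernel. This error is the velocity with which the approximate profile drifts. The first variation of $\mc E_h$ pairs $\zeta_R$ with the kernel through an indefinite bilinear form. Lorentz invariance of $\mc E_h$ forces $\zeta_R$ almost into the orthogonal complement of the Lorentz modes, and a computation shows that the form is definite there. Hence the drift decreases $\mc A_h$.

\subsubsection{Stability}
The drift is not small in total, and it carries along a Lorentz boost for which we have no a priori bound. We therefore renormalize in discrete steps. We evolve over a fixed ratio of scales, apply a small Poincar\'e transformation and a small rotation of the target, and start again. The sum of $\mc A_h$ and the squared norm of the remainder decreases at each step.

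\subsection{Notation}
Implicit constants depend only on $d$ and $k$ unless stated otherwise. Norms on finite-dimensional spaces are denoted by $|\cdot|$, and $a^{ij}:=\delta^{ij}-\xi^i\xi^j$. The number $\theta\in(0,\frac1{10})$ depends only on $d$ and $k$ and is fixed in Proposition \ref{P:step}.

\section{Similarity variables and linear theory}

\subsection{The equation in similarity coordinates}
For $R\in O(d+1)$ we use $RV_*:\R^d\to\Sp^d$ as a chart and put $h_R:=(RV_*)^*h$. For $h=h_0$ this is $\gamma_0:=4c(c+|y|^2)^{-2}dy^2$, and the ground state becomes $u_*=x/(-t)$. Let
\[
\tau=-\log(-t),\qquad \xi=x/(-t),\qquad \Psi=(u,-t\partial_tu).
\]
For a metric $\gamma$ on $\R^d$, Eq.~\eqref{WM} reads $\partial_\tau\Psi=\mb L_0\Psi+\mb N_\gamma(\Psi)$, where
\[
\mb L_0\mb f=\begin{pmatrix}f_2-\Lambda f_1\\ \Delta f_1-\Lambda f_2-f_2\end{pmatrix},\qquad
\mb N_\gamma(\mb f)=\begin{pmatrix}0\\ \Gamma_\gamma(f_1)(\partial_jf_1,\partial_jf_1)-\Gamma_\gamma(f_1)(f_2,f_2)\end{pmatrix}.
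\]
The ground state is the static solution $\Psi_*=(\xi,\xi)$ for $\gamma=\gamma_0$. For $r\ge1$, finite speed of propagation shows that $\mb L_0$ generates a strongly continuous semigroup on $\mc H^j_r$, $j\geq1$, without boundary conditions. For $j>\frac d2+1$ and smooth $\gamma$, the map $\mb N_\gamma$ is smooth on $\mc H^j_r$.

\subsection{Local theory}
A compact set $D\subset[t_0,t_0+2]\times\R^d$ is a \emph{development} of a ball $B$ if $D\cap\{t=t_0\}=\{t_0\}\times\overline B$ and $D$ contains the past, down to $t_0$, of each of its points. For a function $f$ on the slab let
\[
\|f\|:=\sup_\Sigma\sum_{|\alpha|\le k}\|\partial_{t,x}^\alpha f\|_{L^2(\Sigma)},
\]
where $\Sigma$ runs through the intersections of the slab with hyperplanes of slope at most $\frac12$. For $f$ on $D$, let $\|f\|_D$ be the infimum of this norm over all extensions. It controls the $C^1$ norm on $D$.

\begin{lemma}\label{L:local}
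Let $\mc P=\Box+b^\mu\partial_\mu+b$ have smooth matrix coefficients near $D$. Let $G(t,x,w,\partial w)$ be bounded in $C^{k+2}$ for $(t,x)$ near $D$ and small $(w,\partial w)$. Assume that $G(t,x,0,0)=0$ and that the derivative of $G$ with respect to $(w,\partial w)$ at $(t,x,0,0)$ is $O(\epsilon)$ in $C^k$. If $\epsilon$ and $\eta:=\|w[t_0]\|_{H^k\times H^{k-1}(B)}+\|F\|_{C^k}$ are small, then $\mc Pw=F+G$ has a unique solution on $D$. It depends Lipschitz continuously on the data, and
\[
\|w\|_D\lesssim\eta,\qquad \|w-v\|_D\lesssim\|F\|_{C^k}+(\epsilon+\eta)\eta ,
\]
where $\mc Pv=0$ and $v[t_0]=w[t_0]$. The constants depend on $D$, $\mc P$ and the bound for $G$.
\end{lemma}

\begin{proof}
Extend the coefficients and the data to the slab by cutoffs. By finite speed of propagation this does not affect the solution on $D$. Let $\|g\|_X:=\sup_t\sum_{|\alpha|\le k-1}\|\partial^\alpha_{t,x} g(t)\|_{L^2}$. We commute $\mc P$ with $k-1$ derivatives, express the initial time derivatives through the equation, and apply the energy inequality below $\Sigma$. This gives $\|f\|\lesssim\|f[t_0]\|_{H^k\times H^{k-1}}+\|\mc Pf\|_X$. Since $k-1>\frac d2$, the space $X$ is an algebra, and
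\[
\|G(w)-G(w')\|_X\lesssim(\epsilon+\|w\|+\|w'\|)\,\|w-w'\| .
\]
All claims follow from the contraction principle.
\end{proof}

\subsection{The essential spectrum}

\begin{lemma}\label{L:ess}
Let $r\ge1$ and $j_0>\frac d2+2$. Let $Q\in\mc H^{j_0}_r$ be a static solution for a smooth metric $\gamma$, and let $\mb S$ be the semigroup generated by $\mb L_0+\mb N_\gamma'(Q)$. For $\frac d2<j\le j_0$, the spectrum of the generator on $\mc H^j_r$ in $\{\Re\lambda\ge0\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. The generalized eigenfunctions belong to $\mc H^{j_0}_r$, and $\mb S$ decays exponentially on the complementary spectral subspace.
\end{lemma}

\begin{proof}
Let $u$ be the self-similar solution given by $Q$. On the cone $|x|\le-rt$, the semigroup solves the Jacobi equation $D^\mu D_\mu v+\mc Rv=0$. Here $D_\mu=\partial_\mu+\Gamma_\gamma(u)(\partial_\mu u,\cdot)$, and the curvature term $\mc R$ is symmetric with respect to $\gamma(u)$.

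Let $v[-1]=\mb f$, $-1\le t\le-e^{-\tau}$, and $w=\partial_x^\alpha v$ with $|\alpha|=j-1$. The commutator of $\partial_x^\alpha$ with the equation contains at most $j-2$ derivatives of $\partial v$. Since $H^{j_0-2}$ acts on $H^{j-2}$ by multiplication,
\[
\|D^\mu D_\mu w\|_{L^2}+\|w\|_{L^2}\le C_\tau\|\mb f\|_{\mc H^{j-1}_r}.
\]
Put $E(t)=\int_{|x|\le-rt}\sum_\mu|D_\mu w|_\gamma^2$. The connection is metric, $[D_t,D_i]$ has order zero, and the boundary flux has the favorable sign. Hence $E'\le C_\tau\sqrt E\,\|\mb f\|_{\mc H^{j-1}_r}$. Integrating and rescaling gives
\[
\|\mb S(\tau)\mb f\|_{\mc H^j_r}\le Ce^{(\frac d2-j)\tau}\|\mb f\|_{\mc H^j_r}+C_\tau\|\mb f\|_{\mc H^{j-1}_r}
\]
with $C$ independent of $\tau$.

The embedding $\mc H^j_r\subset\mc H^{j-1}_r$ is compact, so the measure of noncompactness of $\mb S(\tau)$ is $O(e^{(d/2-j)\tau})$. By Nussbaum's formula \cite{Nus}, the essential growth bound is at most $\frac d2-j<0$. The statements on the spectrum and on the decay are the standard consequences of this, see \cite[Section V.3]{EN}.

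The resolvents on $\mc H^j_r$ and $\mc H^{j_0}_r$ agree on $\mc H^{j_0}_r$ for large $\Re\lambda$. By meromorphic continuation, so do the Riesz projections. These have finite rank and $\mc H^{j_0}_r$ is dense, so their ranges coincide.
\end{proof}

\subsection{The round sphere}
From now on $\mb L:=\mb L_0+\mb N'_{\gamma_0}(\Psi_*)$, $\mb S$ is its semigroup, and $D_i$ refers to $\gamma_0$ along the map $\xi\mapsto\xi$. We write $D_\Lambda=\xi^iD_i$. The function $v=(-t)^{-\lambda}\phi(\xi)$ solves the Jacobi equation if and only if
\[
\mc P_\lambda\phi:=a^{ij}D_iD_j\phi-(2\lambda+2)D_\Lambda\phi-\lambda(\lambda+1)\phi+\mc R\phi=0 .
\]
Consider the vector fields
\[
J_{ij}=\xi_ie_j-\xi_je_i,\qquad K_i=e_i-\xi_i\xi,\qquad Y_i=(c-|\xi|^2)e_i+2\xi_i\xi .
\]
The space $\mc L:=\operatorname{span}\{J_{ij},K_i\}$ arises from Lorentz transformations. The space $\mc Y:=\operatorname{span}\{Y_i\}$ consists of the Killing fields of the rotations of $\Sp^d$ in planes containing $\NP$. Let $\mc K_0:=\mc L\oplus\mc Y$ and $\mc K_1:=\operatorname{span}\{\xi,e_1,\dots,e_d\}$.

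\begin{theorem}[Mode stability, {\cite[Theorem 1]{WKD}, \cite[Theorem 2.1]{DM1}}]\label{Th:mode}
If $\Re\lambda\ge0$ and $\phi\in C^\infty(\overline{B_1},\mathbb C^d)$ is a nonzero solution of $\mc P_\lambda\phi=0$, then $\lambda\in\{0,1\}$ and $\phi$ lies in the complexification of $\mc K_\lambda$.
\end{theorem}

For $\lambda\ge-1$, the radial distribution $\chi_\lambda$ has order at most $d$ and annihilates functions that vanish on $B_1$. From $\partial_i\chi_\lambda=-2\xi_i\chi_{\lambda-1}$ and $(1-|\xi|^2)\chi_{\lambda-1}=(\lambda-\frac{d-1}2)\chi_\lambda$ we obtain
\begin{equation}\label{chi}
\partial_i(a^{ij}\chi_\lambda)=-(2\lambda+2)\xi^j\chi_\lambda,\qquad
\langle\chi_\lambda,(\Lambda+2\lambda+1)F\rangle=2\langle\chi_{\lambda-1},F\rangle .
\end{equation}
By the first identity, $\mc P_\lambda$ is symmetric for the pairing $\langle\chi_\lambda,\gamma_0(\cdot,\cdot)\rangle$. For $\lambda\in\{0,1\}$ and $\phi,\phi'\in\mc K_\lambda$ define
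\[
\mc B_\lambda(\phi,\phi'):=\langle\chi_{\lambda-1},\gamma_0(\phi,\phi')\rangle .
\]
Green's formula on $B_\rho$, $\rho<1$, shows that $\gamma_0(\phi',D_\Lambda\phi)-\gamma_0(\phi,D_\Lambda\phi')$ has mean zero on $\partial B_\rho$. Together with the second identity in \eqref{chi}, this gives
\begin{equation}\label{pair}
\big\langle\chi_\lambda,\gamma_0\big(\phi',(2D_\Lambda+2\lambda+1)\phi\big)\big\rangle=2\mc B_\lambda(\phi,\phi').
\end{equation}

\begin{lemma}\label{L:forms}
The form $\mc B_1$ is positive definite. The form $\mc B_0$ is nondegenerate on $\mc L$, and $\sigma_d\mc B_0$ is positive definite on the $\mc B_0$-orthogonal complement $\mc L^\perp\subset\mc K_0$.
\end{lemma}

The proof is given in Appendix \ref{App}.

\begin{proposition}\label{P:lin}
Let $r\ge1$ and $j>\frac d2+1$. The spectrum of $\mb L$ on $\mc H^j_r$ in $\{\Re\lambda\ge0\}$ is $\{0,1\}$. The Riesz projections $\mb P_\lambda$ have range $\{(\phi,(\Lambda+\lambda)\phi):\phi\in\mc K_\lambda\}$, and for some $\omega_0>0$,
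\[
\|\mb S(\tau)(\mb I-\mb P_0-\mb P_1)\|\lesssim_{r,j} e^{-\omega_0\tau}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{L:ess}, the generalized eigenfunctions with $\Re\lambda\geq0$ are smooth. An eigenfunction has the form $(\phi,(\Lambda+\lambda)\phi)$ with $\mc P_\lambda\phi=0$ on $B_r$.

Such a $\phi$ is determined by its restriction to $B_1$. Indeed, suppose it vanishes there, and for $\rho>1$ let
\[
E(\rho)=\int_{\Sp^{d-1}}(\rho^2-1)|\partial_\rho\phi|^2+\rho^{-2}|\nabla_{\Sp^{d-1}}\phi|^2+|\phi|^2 .
\]
The equation gives $E'\le CE/(\rho-1)$. As $E$ vanishes to infinite order at $\rho=1$, it is zero. Theorem \ref{Th:mode} thus identifies the eigenvalues and the eigenspaces.

A Jordan block would give a nonzero $\phi\in\mc K_\lambda$ and a smooth $\psi$ such that $(-t)^{-\lambda}(\psi+\tau\phi)$ solves the Jacobi equation. This means $\mc P_\lambda\psi=(2D_\Lambda+2\lambda+1)\phi$. Pair this equation with $\phi'\in\mc K_\lambda$. The symmetry of $\mc P_\lambda$ and \eqref{pair} yield $\mc B_\lambda(\phi,\phi')=0$ for all $\phi'$, contrary to Lemma \ref{L:forms}.
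\end{proof}

\section{Existence of self-similar solutions for perturbed metrics}

Let $k':=k+2d+4$, so that $H^{k'}(B_6)\subset C^{k+d+4}(\overline{B_6})$.

\begin{proposition}\label{P:LS}
For every perturbed sphere of small size $\epsilon$ and every $R\in O(d+1)$ there is a unique pair $(Q_R,\zeta_R)\in\mc H^{k'}_6\times\mc K_0$ in a fixed neighborhood of $(\Psi_*,0)$ with
\begin{equation}\label{LS}
\mb L_0Q_R+\mb N_{h_R}(Q_R)=(\zeta_R,\Lambda\zeta_R),\qquad \mb P_0(Q_R-\Psi_*)=0 .
\end{equation}
It is of class $C^4$ in $(h,R)\in C^m\times O(d+1)$, smooth in $R$, and analytic in $R$ if $h$ is analytic. The quantities $Q_R-\Psi_*$ and $\zeta_R$, and their first two derivatives in $R$, are $O(\epsilon)$. Moreover, $Q_{RA}(\xi)=A^{-1}Q_R(A\xi)$ for $A\in O(d)$.
\end{proposition}

\begin{proof}
Write $Q_R=\Psi_*+\Phi$ and
\[
\mb M(\Phi):=\mb N_{h_R}(\Psi_*+\Phi)-\mb N_{\gamma_0}(\Psi_*)-\mb N'_{\gamma_0}(\Psi_*)\Phi .
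\]
By Proposition \ref{P:lin}, $\mb L$ is boundedly invertible on $\ker\mb P_0$. Hence \eqref{LS} is equivalent to
\begin{equation}\label{fix}
\Phi=-\mb L^{-1}(\mb I-\mb P_0)\mb M(\Phi),\qquad(\zeta_R,\Lambda\zeta_R)=\mb P_0\mb M(\Phi).
\end{equation}
For $h=h_0$ we have $\mb M(0)=0$ and $\mb M'(0)=0$, so the implicit function theorem applies.

Since $H^{k'-1}$ is an algebra and $m=k'+10$, the map $\mb M$ is $C^4$ in $(h,R,\Phi)$. In $(R,\Phi)$ it is smooth or analytic when $h$ is. The bounds follow because the solution is $(\Psi_*,0)$ for all $R$ when $h=h_0$. The last claim follows from $h_{RA}=A^*h_R$ and uniqueness.
\end{proof}

Let $q_R$ be the first component of $Q_R$, so that $Q_R=(q_R,\Lambda q_R+\zeta_R)$. We define $V_R:=RV_*\circ q_R$. Then $V_{RA}=V_R\circ A$ for $A\in O(d)$. Hence
\[
\mc A(R\NP):=\mc A_h(R\NP)=\sigma_d\,\mc E_{h_R}(q_R)
\]
is a well-defined smooth function on $\Sp^d$, analytic if $h$ is. It differs from a constant by $O(\epsilon)$ in $C^2$.

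For $Y\in\mc Y$ let $\kappa_Y$ be the time-one flow of $Y$, and let $\exp Y\in O(d+1)$ be the rotation with $(\exp Y)V_*=V_*\circ\kappa_Y$. We write $\partial_Y\mc A$ for the derivative of $s\mapsto\mc A(R\exp(sY)\NP)$ at $s=0$. The next lemma provides the gradient structure.

\begin{lemma}\label{L:grad}
Let $\zeta=\zeta_R=X_\zeta+Y_\zeta$ with $X_\zeta\in\mc L$ and $Y_\zeta\in\mc Y$. For small $\epsilon$,
\[
|\nabla\mc A(R\NP)|\simeq|\zeta|\qquad\text{and}\qquad\partial_{Y_\zeta}\mc A\le-c_0|\zeta|^2 ,
\]
where $c_0>0$ depends only on $d$ and $k$.
\end{lemma}

\begin{proof}
Put $\gamma=h_R$ and $q=q_R$. By \eqref{chi},
\[
d\mc E_\gamma(q)\phi=-\langle\chi_0,\gamma(\phi,\mc T)\rangle,\qquad
\mc T:=a^{ij}\big(\partial_i\partial_jq+\Gamma_\gamma(q)(\partial_iq,\partial_jq)\big)-2\Lambda q .
\]
The equation $\mc T=0$ says that $q(\frac x{-t})$ is a wave map. The second component of \eqref{LS} reads
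\[
\mc T=(2\Lambda+1)\zeta+2\Gamma_\gamma(q)(\Lambda q,\zeta)+\Gamma_\gamma(q)(\zeta,\zeta)=(2D_\Lambda+1)\zeta+O(\epsilon|\zeta|)\quad\text{in }C^d .
\]
Suppose that $\phi=\phi_0+O(\epsilon|\phi_0|)$ in $C^d$ with $\phi_0\in\mc K_0$. Then \eqref{pair} gives
\begin{equation}\label{var}
d\mc E_\gamma(q)\phi=-2\mc B_0(\zeta,\phi_0)+O(\epsilon|\zeta||\phi_0|).
\end{equation}

The energy is Lorentz invariant. Indeed, a Lorentz transformation multiplies $-t$ by a function $\varpi(\xi)>0$ and acts on $\xi$ with Jacobian $\varpi^{-d-1}$. It multiplies $1-|\xi|^2$ by $\varpi^{-2}$, hence $\chi_0$ by $\varpi^{d-1}$. It multiplies the density $t^2\gamma(\partial^\mu u,\partial_\mu u)$ by $\varpi^2$. These factors cancel. Thus $d\mc E_\gamma(q)(X\cdot\nabla q)=0$ for $X\in\mc L$, and \eqref{var} implies
\begin{equation}\label{orth}
\mc B_0(\zeta,X)=O(\epsilon|\zeta||X|),\qquad X\in\mc L .
\end{equation}
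By Lemma \ref{L:forms}, $\zeta$ lies within $O(\epsilon|\zeta|)$ of $\mc L^\perp$. Therefore $\sigma_d\mc B_0(\zeta,\zeta)\gtrsim|\zeta|^2$.

In the chart $RV_*$, the map $V_{R\exp(sY)}$ is $\kappa_{sY}\circ q_{R\exp(sY)}$. Its derivative at $s=0$ is $Y+O(\epsilon|Y|)$. By \eqref{var},
\[
\partial_Y\mc A=-2\sigma_d\mc B_0(\zeta,Y)+O(\epsilon|\zeta||Y|),
\]
which gives $|\nabla\mc A|\lesssim|\zeta|$. For $Y=Y_\zeta$, Eq.~\eqref{orth} allows us to replace $\mc B_0(\zeta,Y_\zeta)$ by $\mc B_0(\zeta,\zeta)$. This proves the second claim, and with it $|\nabla\mc A|\gtrsim|\zeta|$.
\end{proof}

The energy $\mc E_h$ is linear in $h$, and $V_*$ is a critical point of $\mc E_{h_0}$. Thus, for every symmetric two-tensor $\kappa$,
\begin{equation}\label{firstorder}
\partial_s|_{s=0}\,\mc A_{h+s\kappa}(R\NP)=\sigma_d\,\mc E_\kappa(RV_*)+O(\epsilon\|\kappa\|_{C^m})\quad\text{in }C^2(\Sp^d).
\end{equation}

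\begin{lemma}\label{L:generic}
The function $\mc A_h$ is Morse for an open and dense set of small perturbations $h$.
\end{lemma}

\begin{proof}
Openness follows from the continuity of $h\mapsto\mc A_h\in C^2$. The distribution $\varphi\mapsto\mc E_{\varphi h_0}(V_*)$ on $\Sp^d$ is zonal and nonzero. It vanishes on the open southern hemisphere, so it is not a constant function. By the Funk--Hecke formula there are $l\ge1$ and $c_l\ne0$ such that $\mc E_{\varphi h_0}(RV_*)=c_l\varphi(R\NP)$ for all spherical harmonics $\varphi$ of degree $l$.

The gradients of these harmonics span every tangent space. By \eqref{firstorder}, the map $(p,\varphi)\mapsto\nabla\mc A_{h+\varphi h_0}(p)$ is therefore transverse to the zero section for small $\varphi$. Sard's theorem gives density.
\end{proof}

To work outside the light cone we regard $U$ as $\R^{d+1}$-valued. The equation then has the form $\Box U=\mc Q_h(U)(\partial^\mu U,\partial_\mu U)$ with $\mc Q_h-\mc Q_{h_0}=O(\epsilon)$. The set
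\[
E:=\{t\ge-1,\ t+\theta/4\le|x|\le1-t\}
\]
is a development of $B_2$ that avoids the origin. We apply Lemma \ref{L:local} to $U-RU_*$ and obtain:
\begin{equation}\label{ext}
\begin{gathered}
\text{data $O(\epsilon)$-close to $RU_*[-1]$ in $\mc H^k_2$ have a solution on $E$,}\\
\text{which depends Lipschitz continuously on the data.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th:exist}]
Part i) has been shown. If $V_R(\frac x{-t})$ is a wave map, then $d\mc E_h(V_R)=0$, so $R\NP$ is critical. Conversely, if $R\NP$ is critical, then $\zeta_R=0$ by Lemma \ref{L:grad}, and $Q_R$ is a static solution.

Suppose that $Q_R\in\mc H^j_6$ for some $j\ge k'$. By translation invariance, $\partial_iQ_R\in\mc H^{j-1}_6$ is an eigenfunction of the linearization about $Q_R$ with eigenvalue $1$. Lemma \ref{L:ess} gives $\partial_iQ_R\in\mc H^j_6$. By induction, $Q_R$ is smooth.

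Let $U_R$ be the smooth solution on $E$ with the data $(V_R,\Lambda V_R)$, provided by \eqref{ext}. The field $(t\partial_t+x\cdot\nabla)U_R$ solves the Jacobi equation with zero data, so it vanishes. Every ray in $\mc O$ meets $E$ in a nonempty interval, so $U_R$ extends to $\mc O$ by homogeneity. Finally, $|\nabla U_R(t,0)|\simeq|t|^{-1}$ for $t<0$.
\end{proof}

\section{Stability analysis}

\subsection{One renormalization step}
We write $\|\cdot\|$ for the norm of $\mc H^k_2$ and set
\[
D:=\{-1\le t\le-\theta/2,\ |x|\le\max(-2t,\,2\theta-t)\},\quad D':=\{-2\le t\le-\tfrac12,\ |x|\le2-t\}.
\]
These are developments of $B_2$ and $B_4$. We have $\theta D'\subset D$, and $|\xi|\le5$ on both sets. The disc $\{-1\}\times\overline{B_2}$ lies in the interior of $D'$.

\begin{proposition}\label{P:step}
There is a $\theta\in(0,\frac1{10})$ such that the following holds for small $\epsilon$. Let $h$ have size $\epsilon$, let $\|W\|\le\epsilon$, and put $\eta:=\|W\|+|\zeta_R|$. Then the wave map $U=RV_*(u)$ with $u[-1]=Q_R+W$ exists on $D$, and $\|u-q_R(\xi)\|_D\lesssim\eta$. There are a Poincar\'e transformation $g$ and $R'\in O(d+1)$ such that $U(\theta g(\cdot))=R'V_*(u')$, where $u'[-1]=Q_{R'}+W'$ on $B_2$ and
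\begin{gather}
|g-\mathrm{id}|+|R'-R|\lesssim\eta,\qquad \|W'\|\le\tfrac14\|W\|+C\epsilon\eta,\label{contr}\\
\mc A(R'\NP)+\|W'\|^2\le\mc A(R\NP)+\|W\|^2-\tfrac14\eta^2 .\label{Lyap}
\end{gather}
\end{proposition}

\begin{proof}
In this proof the constants $c_0,C_1,C_2,C_3$ are independent of $\theta$, while $O(\cdot)$ may depend on it. We choose $\epsilon$ after $\theta$. Put $\tau_0=-\log\theta$ and $\zeta=\zeta_R$, and note that $\eta\lesssim\epsilon$.

\emph{Step 1: evolution.} The function $\bar u:=q_R(\xi)+\tau\zeta(\xi)$ has the data $\bar u[-1]=Q_R$. In similarity variables it equals $Q_R+\tau Z$ with $Z=(\zeta,\Lambda\zeta)$. By \eqref{LS} and $\mb LZ=0$, it solves the equation up to the error
\[
\mb N_{h_R}(Q_R+\tau Z)-\mb N_{h_R}(Q_R)-\tau\,\mb N'_{\gamma_0}(\Psi_*)Z=O(\epsilon|\zeta|)
\]
in $C^k$ near $D$. Also $\bar u=u_*+O(\epsilon)$ in $C^{k+3}$. We apply Lemma \ref{L:local} to $u-\bar u$, with $\mc P$ the Jacobi operator of $u_*$ for $\gamma_0$. This gives existence on $D$ and
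\[
\|u-\bar u-v\|_D=O(\epsilon\eta),\qquad\text{where }\mc Pv=0,\quad v[-1]=W .
\]

By Proposition \ref{P:lin} with $r=2$, we have $v=\phi_0(\xi)+(-t)^{-1}\phi_1(\xi)+v_s$, where $\phi_\lambda\in\mc K_\lambda$ and $|\phi_\lambda|\le C_1\|W\|$. The same proposition bounds the data of $v_s(\theta\,\cdot)$ on $\{-2\}\times B_4$ by a multiple of $\theta^{\omega_0}\|W\|$. We use the linear estimate on $D'$ and the identity $\bar u(\theta\,\cdot)=\bar u+\tau_0\zeta$. On $D'$ this yields
\[
u(\theta\,\cdot)=\bar u+\psi+f,\qquad \psi:=\tau_0\zeta+\phi_0+(-\theta t)^{-1}\phi_1,\qquad \|f\|_{D'}\le C_1\theta^{\omega_0}\|W\|+O(\epsilon\eta).
\]

\emph{Step 2: change of frame.} The function $\psi$ is an infinitesimal symmetry of $u_*$. More precisely, $\psi=Y(u_*)-\mc Xu_*$, where $Y$ is the $\mc Y$-component of $\tau_0\zeta+\phi_0$ and $\mc X$ is a Poincar\'e vector field, linear in $\psi$. Both are $O(\eta)$. Set
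\[
g:=\exp\mc X,\qquad R':=R\exp Y,\qquad u':=\kappa_{-Y}\circ u(\theta\,\cdot)\circ g .
\]
Taylor's formula gives, in $C^k$ near $\{-1\}\times\overline{B_2}$,
\[
\kappa_{-Y}\circ(\bar u+\psi)\circ g=\bar u+\psi+\mc X\bar u-Y(\bar u)+O(\eta^2)=\bar u+O(\epsilon\eta).
\]
For small $\epsilon$, the disc $g(\{-1\}\times B_2)$ lies in $D'$ and has slope less than $\frac12$, and $\kappa_{-Y}$ is close to the identity. So $f$ contributes at most $C_2\|f\|_{D'}$ to $u'[-1]$. Since $\|Q_{R'}-Q_R\|=O(\epsilon\eta)$, we get
\[
\|W'\|\le C_1C_2\theta^{\omega_0}\|W\|+O(\epsilon\eta).
\]

\emph{Step 3: monotonicity.} By Lemma \ref{L:grad} and $|\nabla^2\mc A|\lesssim\epsilon$,
\[
\mc A(R'\NP)-\mc A(R\NP)\le-c_0\tau_0|\zeta|^2+C_3|\zeta|\,\|W\|+O(\epsilon\eta^2).
\]
Choose $\theta$ so small that $C_1C_2\theta^{\omega_0}\le\frac14$ and $c_0\tau_0\ge C_3^2+1$. Then \eqref{contr} holds, and $\|W'\|^2\le\frac18\|W\|^2+O(\epsilon\eta^2)$. Since $C_3|\zeta|\|W\|\le C_3^2|\zeta|^2+\frac14\|W\|^2$, the quantity $\mc A+\|W\|^2$ changes by at most $-|\zeta|^2-\frac58\|W\|^2+O(\epsilon\eta^2)$. This proves \eqref{Lyap}.
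\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{Th:blowup}]
In the chart $R_0V_*$ the data are $Q_{R_0}+W_0$, with $\|W_0\|\le\epsilon:=C\epsilon^*$. By \eqref{contr} the bound $\|W\|\le\epsilon$ is preserved, so Proposition \ref{P:step} can be iterated. We obtain sequences $R_n,W_n,g_n,\eta_n$ and $\zeta_n=\zeta_{R_n}$, $p_n=R_n\NP$. Let
\[
G_n:=\theta g_0\circ\dots\circ\theta g_{n-1},
\]
and write its linear part as $\theta^n\ell_n$, where $\ell_n$ is a Lorentz transformation. Then $U\circ G_n=R_nV_*(u_n)$ on $D$, with $u_n[-1]=Q_{R_n}+W_n$. The base of $G_{n+1}(D)$ lies in $G_n(D)$. By uniqueness in backward cones, these solutions fit together.

By \eqref{Lyap}, the sequence $\mc F_n:=\mc A(p_n)+\|W_n\|^2$ decreases and $\sum\eta_n^2\lesssim\epsilon$. Hence $\eta_n\to0$, the sequence $\mc A(p_n)$ converges, and $\nabla\mc A(p_n)\to0$ by Lemma \ref{L:grad}. Moreover,
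\[
\log\|\ell_n^{\pm1}\|\lesssim\sum_{j<n}\eta_j\lesssim\sqrt n .
\]
The maps $\theta g_n$ are $\frac12$-contractions that move the origin by $O(\eta_n)$. Therefore
\[
z_n^*:=\lim_{j\to\infty}\theta g_n\circ\dots\circ\theta g_j(0)
\]
exists and satisfies $|z_n^*|\lesssim\sup_{j\ge n}\eta_j$. We put $z_*:=z_0^*$, so that $z_*=G_n(z_n^*)$ for all $n$.

For small $\epsilon$, the part of $z_n^*+\mc C$ between the hyperplanes $\{t=-1\}$ and $\theta g_n(\{t=-1\})$ lies in $D$. For fixed $z\in z_*+\mc C$, the vector $G_n^{-1}z-z_n^*=\theta^{-n}\ell_n^{-1}(z-z_*)\in\mc C$ tends to infinity. Hence the sets $G_n(D)$ cover $(z_*+\mc C)\cap\{t\ge-1\}$. At the points $G_n(-1,0)$, which tend to $z_*$ inside the cone, the Lorentz scalar $h(\partial^\mu U,\partial_\mu U)$ is comparable to $\theta^{-2n}$. So the gradient blows up.

Given $\mu$, choose $n$ with $\mu\theta^{-n}\in(\frac23\theta,\frac23]$. For every Lorentz transformation $\ell$,
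\begin{equation}\label{frame}
U(z_*+\mu\ell z)=(U\circ G_n)\big(z_n^*+\mu\theta^{-n}\ell_n^{-1}\ell z\big).
\end{equation}
Take $\ell(\mu)=\ell_n$ and $R(\mu)=R_n$. For $z\in\{-1\}\times B_1$ the argument on the right lies in $D$. Now \eqref{conv} follows from $\|u_n-q_{R_n}(\xi)\|_D\lesssim\eta_n$ and $z_n^*\to0$.
\end{proof}

The iteration has two regimes.

\begin{lemma}\label{L:regimes}
If $\|W_n\|>\sqrt\epsilon\,|\zeta_n|$, then $\eta_n\le2\epsilon^{-1/2}\|W_n\|$ and $\|W_{n+1}\|\le\frac12\|W_n\|$. If $\|W_n\|\le\sqrt\epsilon\,|\zeta_n|$, then the same holds for $n+1$, and
\begin{equation}\label{descent}
\mc A(p_{n+1})-\mc A(p_n)\le-\tfrac18\eta_n^2,\qquad|p_{n+1}-p_n|\lesssim\eta_n\simeq|\nabla\mc A(p_n)| .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{contr}. In the second case, $|\zeta_{n+1}-\zeta_n|\lesssim\epsilon\eta_n$ gives $|\zeta_{n+1}|\ge\frac12|\zeta_n|$, while \eqref{contr} gives $\|W_{n+1}\|\le\frac12\sqrt\epsilon|\zeta_n|$. Finally, \eqref{descent} follows from \eqref{Lyap}, \eqref{contr} and Lemma \ref{L:grad}.
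\end{proof}

\subsection{Convergence to a single profile}

\begin{proposition}\label{P:length}
Assume (a), (b) or (c). Then $\sum\eta_n<\infty$, and $\eta_n$ decays geometrically if $\lim p_n$ is nondegenerate. If $p_0$ is a local minimum of $\mc A$, then $\sum\eta_n\to0$ as $\|W_0\|\to0$.
\end{proposition}

\begin{proof}
Constants may depend on $h$ here. Assume (a) or (b), let $p$ be a critical point, and normalize $\mc A(p)=0$. On a neighborhood $\mc U$ of $p$ the {\L}ojasiewicz inequality $|\mc A|^{1-\beta}\lesssim|\nabla\mc A|$ holds for some $\beta\in(0,\frac12]$. If $p$ is nondegenerate, one can take $\beta=\frac12$. Whenever $p_n\in\mc U$ and $\mc F_{n+1}\ge0$, we have $\mc F_n^{1-\beta}\lesssim\eta_n$. By \eqref{Lyap} and concavity,
\begin{equation}\label{Loj}
\eta_n\lesssim\mc F_n^\beta-\mc F_{n+1}^\beta .
\end{equation}

Let $p$ be a limit point of $(p_n)$, so that $\mc F_n\searrow0$. Choose $N$ with $p_N$ close to $p$ and $\mc F_N$ small. By \eqref{Loj}, \eqref{contr} and induction, $p_n$ stays in $\mc U$ for $n\ge N$, and $\sum_{n\ge N}\eta_n\lesssim\mc F_N^\beta$. If $\beta=\frac12$, then $\mc F_n\lesssim\eta_n^2\lesssim\mc F_n-\mc F_{n+1}$, which gives geometric decay. This last argument is local and applies in case (c) as well.

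If $p=p_0$ is a local minimum, we may assume $\mc A\ge0$ on $\mc U$. As long as $p_n$ is close to $p$, the step $\eta_n\lesssim\mc F_0^{1/2}+|p_n-p|$ is small, so $p_{n+1}\in\mc U$ and $\mc F_{n+1}\ge0$. The same induction gives $\sum\eta_n\lesssim\mc F_0^\beta=\|W_0\|^{2\beta}$.

Now assume (c). Then $\mc A(p)=a(s)$, where $s=\operatorname{dist}(p,\NP)$, $a'(0)=a'(\pi)=0$ and $|a''|\le C\epsilon$ with $C=C(d,k)$. By Lemma \ref{L:regimes}, the steps in the first regime contribute $O(\epsilon^{-1/2}\|W_0\|)$ to $\sum\eta_n$. Suppose that the second regime starts at $N$, and that $\eta_N\neq0$, as otherwise all later $\eta_n$ vanish. For $n\ge N$, the function $a'$ changes by a factor $1+O(\epsilon)$ between $s_n$ and $s_{n+1}$. By \eqref{descent}, $s_{n+1}-s_n$ has the sign of $-a'(s_n)$ and size comparable to $\eta_n$. So $(s_n)_{n\geq N}$ is monotone and passes no zero of $a'$. Thus $\sum_{n\ge N}\eta_n$ is bounded by a multiple of the distance from $s_N$ to the next zero of $a'$ in the direction of $-a'(s_N)$.

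If $s_0$ is a local minimum of $a$, this distance tends to $0$ as $s_N\to s_0$. Indeed, on each side of $s_0$, either zeros of $a'$ accumulate at $s_0$, or $-a'$ points towards $s_0$ nearby.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:stable}]
Let $\Sigma_n:=\sum_{j\ge n}\eta_j$. By Proposition \ref{P:length} and \eqref{contr}, the limits $\ell=\lim\ell_n$ and $R'=\lim R_n$ exist, and
\[
|z_n^*|+|\ell_n^{-1}\ell-I|+|R_n-R'|\lesssim\Sigma_n .
\]
For large $n$ the disc in \eqref{frame} lies in $D$ and has small slope. This gives i). For the first claim of ii) we start the iteration at $R_0=R$, so that $\Sigma_0\to0$ as $\delta\to0$. Part iii) is Lemma \ref{L:generic}.

It remains to treat data on $\R^d$. For small $\delta$, all $\ell_n$ are close to $I$ and all $z_n^*$ are small. By \eqref{ext}, $U\circ G_n$ exists on $E$ and
\begin{equation}\label{onE}
\|U\circ G_n-U_{R'}\|_E\lesssim\Sigma_n .
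\end{equation}
Let $z=(t,x)$ with $t\le T$ and $0<|z-z_*|\le\frac23$. Choose $n$ with $\theta^{-n}|z-z_*|\in(\frac23\theta,\frac23]$. Then $G_n^{-1}z\in E$, so $U$ exists at $z$.

If instead $-1\le t\le T$ and $|z-z_*|\ge\frac23$, the truncated past of $z$ stays away from the origin and lies in $\{t\le|x|/5\}$. There all derivatives of $U_R$ are bounded, by homogeneity. So Lemma \ref{L:local} applies to $U-U_R$, uniformly in $z$. The local solutions agree by uniqueness.

Finally, \eqref{onE} and \eqref{frame}, with the identity in place of $\ell$, give the convergence of $U(z_*+\mu\,\cdot)$ and of its gradient on $\{t\le0,\ |z|=1\}$. The general claim follows by scaling.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The profile of \cite{DSW} is co-rotational. By \cite[Corollary 3.8]{DSW}, used with a large Sobolev index, it gives a static solution $O(\epsilon)$-close to $\Psi_*$ in $\mc H^{k'}_6$. The space $\mc K_0$ contains no nonzero co-rotational field, so $\mb P_0$ annihilates co-rotational pairs. By uniqueness in Proposition \ref{P:LS}, this solution is $Q_I$.

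Let $\kappa:=\partial_\epsilon h_\epsilon|_{\epsilon=0}=2\alpha(u)(h_0-du^2)$. By symmetry, the Hessian of $R\NP\mapsto\sigma_d\mc E_\kappa(RV_*)$ at $\NP$ is a multiple $\mc I(\alpha)$ of the identity. By \eqref{firstorder}, the Hessian of $\mc A_{h_\epsilon}$ at $\NP$ is $\epsilon\,\mc I(\alpha)+O(\epsilon^2)$ times the identity.

If $\epsilon\,\mc I(\alpha)>0$, then $\NP$ is a nondegenerate minimum and Theorem \ref{Th:stable} applies. As $\NP$ is an isolated critical point, $R'\in O(d)$ and $U_{R'}$ is a rotation of $U_I$. If $\epsilon\,\mc I(\alpha)<0$, take $R_0$ close to $I$ with $R_0\NP\ne\NP$, and take $W_0$ so small that $\mc F_0<\mc A(\NP)$. Then $R'\NP$ is a critical point with $\mc A(R'\NP)<\mc A(\NP)$, and ii) follows.

Let $f_0(\rho)=2\arctan(\rho/\sqrt c)$, and let $\alpha$ be supported near $\pm f_0(1)$ modulo $2\pi$. Differentiating twice with respect to the rotation gives
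\[
\mc I(\alpha)=\Big\langle\chi_0,\sum_{j=0}^2b_j(\rho)\,\alpha^{(j)}(f_0(\rho))\Big\rangle,\qquad b_2(\rho)=\sigma_d\,\frac{(d-1)\sin^2f_0(\rho)}{d\rho^2},
\]
with $\rho=|\xi|$ and smooth $b_j$. If this vanished for all such $\alpha$, then $\chi_0$ would solve a regular second order ODE near $\rho=1$ and would be smooth there, which it is not. Differences of nonnegative test functions give all test functions, so $\mc I(\alpha)\ne0$ for some admissible $\alpha$. Openness and density follow by continuity and linearity.

For $d=3$ and $p=R\NP$ we have $\mc E_\kappa(RV_*)=\frac12\int_{p^\perp}\alpha(u)(2-|\nabla^\top u|^2)$, where $p^\perp$ is the great sphere orthogonal to $p$. If $\operatorname{dist}(p,\NP)=s$, then $u=\frac\pi2-s\nu_1+O(s^3)$ in suitable coordinates $\nu\in\Sp^2$ on $p^\perp$. Hence the coefficient of $\frac12s^2$ is $\frac{4\pi}3(\alpha''-2\alpha)(\frac\pi2)$.
\end{proof}

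\section{Counterexamples}

In this section $d=3$.

\subsection{A solution without a limiting profile}

\begin{proof}[Proof of Theorem \ref{Th:sharp} i)]
\emph{Step 1: the metric.} Parametrize the southern hemisphere by $(y,-1)/\sqrt{1+|y|^2}$, $y\in\R^3$. For smooth $\psi_0:\R\to\R$ and $\psi_1:\R\to\mathbb C$ vanishing on $(-\infty,0]$, put
\[
\varphi=(1+|y|^2)^{3/2}\big[\psi_0(1-|y|^2)+\Re\big((y_1+iy_2)\psi_1(1-|y|^2)\big)\big].
\]
Extend $\varphi$ by zero and let $h=(1+\epsilon'\varphi)h_0$, with $\epsilon'>0$ so small that $h$ has size $\epsilon$. We may assume that $\epsilon$ is small.

Write $p=R\NP=(\nu,r)/\sqrt{1+r^2}$ with $\nu\in\Sp^2$ and $r>0$, and put $v=1-r^2$. The great sphere $p^\perp$ is the plane $y\cdot\nu=r$, with area element $\sqrt{1+r^2}\,(1+|y|^2)^{-3/2}$. Hence
\[
a(p):=\mc E_{\varphi h_0}(RV_*)=\frac12\int_{p^\perp}\varphi=\frac\pi2\sqrt{1+r^2}\,\Big[\int_0^v\psi_0+r\Re\Big((\nu_1+i\nu_2)\int_0^v\psi_1\Big)\Big].
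\]
For $0<v<\frac12$ we choose
\[
\int_0^v\psi_0=\frac{4e^{-1/v}}{\pi\sqrt{2-v}},\qquad\int_0^v\psi_1=\frac{2e^{(4i-1)/v}}{\pi\sqrt{(2-v)(1-v)}} .
\]
On the two-sphere $S:=\{p_3=0\}$, where $\nu=(\cos\vartheta,\sin\vartheta,0)$, this gives
\[
a=e^{-1/v}(2+\cos\Theta),\qquad\Theta:=\vartheta+4/v .
\]

\emph{Step 2: the function $\mc A$.} Restriction from $B_6$ to $B_1$ intertwines the semigroups and the Riesz projections. So \eqref{fix} also holds on $B_1$. Let $\beta:=\|Q_R-\Psi_*\|_{\mc H^{k'}_1}\lesssim\epsilon$, and let $v>0$ be small. The image $V_R(B_1)$ lies within $O(\beta)$ of the hemisphere centered at $p$, on which $1-|y|^2\le v$. Thus \eqref{fix} yields
\[
\beta\lesssim\beta^2+\epsilon\, e^{-0.9/(v+C\beta)} .
\]
Using $e^{-0.9/x}\lesssim x^2$ we first get $\beta\lesssim v^2$, and then $\beta\lesssim e^{-0.8/v}$.

Since $V_*$ is critical for $\mc E_{h_0}$, it follows that $\mc A-\mc E_{h_0}(V_*)-\epsilon'a=O(e^{-1.6/v})$. This difference is smooth. Taylor's formula of order four on balls of radius $e^{-0.4/v}$ shows that its gradient is $O(e^{-1.2/v})$. Consequently, on $S$ and as $v\to0^+$,
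\begin{equation}\label{spiral}
\partial_v\mc A=\epsilon'v^{-2}e^{-1/v}\big(2+\cos\Theta+4\sin\Theta+o(1)\big),\qquad
\partial_\vartheta\mc A=\epsilon'e^{-1/v}\big(-\sin\Theta+o(1)\big).
\end{equation}
In particular, $\mc A$ has no critical points on $S$ with small $v>0$.

\emph{Step 3: the dynamics.} The metric is invariant under the reflection of the third coordinate. Take $R_0$ commuting with this reflection, with $v_0>0$ small. Take smooth data, equivariant under the reflection, with $\|W_0\|\le\sqrt\epsilon|\zeta_0|$. All choices in Proposition \ref{P:step} respect the symmetry, so $p_n\in S$, and \eqref{descent} holds for all $n$.

The steps are $O(e^{-0.9/v_n})$ and $\mc A(p_n)$ decreases, so $v_n$ stays small and positive. Since $\nabla\mc A(p_n)\to0$, we have $v_n\to0$. Lift $\vartheta_n$ to $\R$ with small increments. The increments of $\Theta_n$ are then small too.

Suppose that $\Theta_n$ is within $\frac1{10}$ of $-\frac\pi2+2\pi\mathbb Z$. By \eqref{spiral}, $\partial_v\mc A\simeq-\eta_n$ and $|\partial_\vartheta\mc A|\lesssim v_n^2\eta_n$. Then \eqref{descent} and $|\nabla^2\mc A|\lesssim\epsilon$ force $v_{n+1}-v_n\gtrsim\eta_n$, and hence $\Theta_{n+1}<\Theta_n$. Therefore $\Theta_n$ is bounded above, and $\vartheta_n=\Theta_n-4/v_n\to-\infty$. So every point of the circle $S\cap\{r=1\}$ is a limit point of $(p_n)$.

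By \eqref{conv}, the accumulation points of $U(z)$, as $z\to z_*$ along $z_*+\partial\mc C$, include $p^\perp$ for all $p$ on this circle. The union of these spheres has interior points. If $U(z_*+\mu\,\cdot)$ had a limit in $C^1_{\rm loc}(\mc C)$, the accumulation points would lie in a $C^1$ image of $\Sp^2$. This is impossible.
\end{proof}

\subsection{An unstable ground state}

\begin{proof}[Proof of Theorem \ref{Th:sharp} ii)]
Let $h=du^2+w(u)^2d\Omega^2$, $F=ww'$ and $|\xi|=\tanh y$. A co-rotational profile $f(y)$ solves
\[
G'=2F(f),\qquad G:=\sinh^2(y)f' .
\]
Via $\psi=\sinh(y)\cosh^{-\lambda}(y)\,\phi$, co-rotational modes $\phi$ with exponent $\lambda=1+\varkappa$ correspond to solutions of
\begin{equation}\label{Schr}
\psi''=(\varkappa^2+G''/G)\psi,\qquad G''/G=2F'(f)/\sinh^2y ,
\end{equation}
that are bounded at $y=0$ and for which $e^{\varkappa y}\psi$ is smooth in $e^{-2y}$ at infinity.

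For the round sphere, $f_0'=2/\cosh2y$ and $G_0=1-1/\cosh2y$. In this case \eqref{Schr} has the Frobenius solutions $j_\pm=e^{\mp\varkappa y}(1+O(e^{-2y}))$, analytic in $\varkappa$ near $\varkappa_0:=-1+i$. By Theorem \ref{Th:mode}, neither $\lambda=i$ nor $\lambda=2-i$ is the exponent of a mode. So the solution that is bounded at $0$ is a multiple of $j_++b(\varkappa)j_-$, with $b$ analytic and nonzero near $\varkappa_0$.

For small $\delta>0$, let $\chi$ be a cutoff supported in $[1,\delta^{-2}]$ and equal to $1$ on $[2,\delta^{-2}-1]$, with uniformly bounded derivatives. Set
\[
f=f_0+\delta\chi\,\Re\big(\beta e^{(2i-4)y}\big),
\]
where $\beta\in\mathbb C$ is chosen such that $\beta':=\frac14(2i-4)(2i-2)^2\beta$ equals $-8\varkappa_0b(\varkappa_0)$. Then $f'>0$. The function $q:=G''/G-G_0''/G_0$ is supported in $[1,\delta^{-2}]$ and satisfies $|q|\lesssim\delta e^{-2y}$. On $[2,\delta^{-2}-1]$,
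\[
q=\delta\Re\big(\beta'e^{(2i-2)y}\big)+O(\delta e^{-4y}).
\]

Define $F$ on $[0,\frac\pi2]$ by $F(f)=G'/2$. By \eqref{Schr}, $F-\sin\cos$ is $O(\delta)$ in $C^1$. It vanishes near both endpoints. Put $w^2=2\int_0^uF$ and extend $w$ by reflection about $\frac\pi2$. This gives a smooth metric with $\|h-h_0\|_{C^2}\lesssim\delta$. It has the smooth profile $f$, which is $O(\delta)$-close to $f_0$ in $C^1$ as a function of $|\xi|$.

Let $\varkappa=\varkappa_0+\delta\nu$ with $|\nu-1|\le\frac12$. We solve \eqref{Schr} by variation of constants, $\psi=Aj_++Bj_-$, with $(A,B)=(1,0)$ for large $y$ and
\[
A'=-\frac{qj_-\psi}{2\varkappa},\qquad B'=\frac{qj_+\psi}{2\varkappa}.
\]
We have $\int|qj_+^2|\lesssim1$ and $\int|q|(|j_+j_-|+|j_-|^2)\lesssim\delta$. By Gr\"onwall's inequality $A$ and $B$ are bounded, and hence $A=1+O(\delta)$. It follows that
\[
B(1)=-\frac1{2\varkappa}\int qj_+^2\,dy+O(\delta)=-\frac{\beta'}{8\varkappa_0\nu}+O(\delta)=\frac{b(\varkappa_0)}\nu+O(\delta).
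\]
The function $\psi$ is bounded at $0$ exactly when $B(1)/A(1)=b(\varkappa)$. By Rouch\'e's theorem, this equation has a root $\nu=1+O(\delta)$. So there is a mode with $\lambda=i+\delta+O(\delta^2)$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{L:forms}}\label{App}

Let $z=|\xi|^2$, $w=c+z$ and $\mathsf m[F]:=\pi^{(1-d)/2}\langle\chi_{-1},F(|\xi|^2)\rangle$. The Beta integral gives $\mathsf m[(1-z)^j]=(\frac{1-d}2)_j/(\frac12)_j$, in terms of Pochhammer symbols. Expanding $1/w$ in powers of $1-z$, we find
\[
u:=\mathsf m\Big[\frac cw\Big]=\frac{c\,s}{c+1},\qquad s:=\sum_{j\ge0}t_j,\qquad t_0=1,\qquad\frac{t_{j+1}}{t_j}=\frac{2j+1-d}{(2j+1)(d-1)} .
\]
Here $t_1=-1$ and $t_2=\frac{d-3}{3(d-1)}$. So $s=0$ for $d=3$, and $s=\frac16$ for $d=5$. For $d\ge4$ and $j\ge2$ we have $|t_{j+1}|\le\frac13|t_j|$, whence
\begin{equation}\label{sbound}
0<s\le\frac{d-3}{2(d-1)}<\frac12\qquad(d\ge4).
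\end{equation}

Since $\chi_0=\frac2{d-1}(z-1)\chi_{-1}$, the second identity in \eqref{chi} with $\lambda=0$ becomes
\[
\mathsf m[2z(1-z)F'+(d-z)F]=0 .
\]
For $F=1/w$ it yields $\mathsf m[c(c+1)/w^2]=u-\frac12$. Together with $\mathsf m[1]=1$, this determines $\mathsf m[P/w^2]$ for all quadratic polynomials $P$.

By the reflection symmetries, the basis vectors of $\mc K_1$ are $\mc B_1$-orthogonal. The values $\mc B_1(e_i,e_i)$ and $\mc B_1(\xi,\xi)$ are positive multiples of
\[
\mathsf m\Big[\frac{z-1}{w^2}\Big]=\frac1{2c}>0\qquad\text{and}\qquad\mathsf m\Big[\frac{z(z-1)}{w^2}\Big]=\frac12-s>0 .
\]
This proves the first claim.

For the same reason, the only nonzero off-diagonal entries of $\mc B_0$ are $\mc B_0(K_i,Y_i)$. We average over spheres, which replaces $\xi_i^2$ by $z/d$. Up to a common positive factor,
\begin{align*}
\mc B_0(J_{ij},J_{ij})&=\mathsf m\big[2z/w^2\big]=\tfrac{2u+c}{c(c+1)}>0,\\
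\mc B_0(K_i,K_i)&=\mathsf m\big[(d-2z+z^2)/w^2\big]=\tfrac{c-2}{2c}-u,\\
\mc B_0(K_i,Y_i)&=\mathsf m\big[\big(d(c-z)+z(2-c-z)\big)/w^2\big]=2u-2,\\
\mc B_0(Y_i,Y_i)&=\mathsf m\big[\big(d(c-z)^2+4cz\big)/w^2\big]=2-c-4u .
\end{align*}
The determinant of the block belonging to $K_i,Y_i$ is $\frac{d^2}c(u-\frac12)<0$.

The entry $\mc B_0(K_i,K_i)$ equals $-\frac12$ for $d=3$, $-u<0$ for $d=4$, and $\frac1{24}$ for $d=5$. For $d\ge6$ it is positive, because \eqref{sbound} gives
\[
u\le\frac{(d-2)(d-3)}{2(d-1)^2}<\frac{d-4}{2(d-2)},
\]
where the last inequality is equivalent to $d^2-7d+8>0$. Hence $\mc B_0$ is nondegenerate on $\mc L$. On $\mc L^\perp$ it is definite, with the sign of $-\mc B_0(K_i,K_i)$, which is $\sigma_d$. \qed

\begin{thebibliography}{99}
\bibitem{AM} C.~Antonini and F.~Merle. Optimal bounds on positive blow-up solutions for a semilinear wave equation. \emph{Int. Math. Res. Not.}, 2001.
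\bibitem{Ber} V.~B\'erard. Les applications conforme-harmoniques. arXiv:1203.5512.
\bibitem{BB} P.~Bizo\'n and P.~Biernat. Generic self-similar blowup for equivariant wave maps and Yang--Mills fields in higher dimensions. \emph{Comm. Math. Phys.} 338, 2015.
\bibitem{CST} T.~Cazenave, J.~Shatah and A.~S.~Tahvildar-Zadeh. Harmonic maps of the hyperbolic space and development of singularities in wave maps and Yang--Mills fields. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 68, 1998.
\bibitem{CDG} O.~Costin, R.~Donninger and I.~Glogi\'c. Mode stability of self-similar wave maps in higher dimensions. \emph{Comm. Math. Phys.} 351, 2017.
\bibitem{Don} R.~Donninger. On stable self-similar blowup for equivariant wave maps. \emph{Comm. Pure Appl. Math.} 64, 2011.
\bibitem{DG} R.~Donninger and I.~Glogi\'c. On the existence and stability of blowup for wave maps into a negatively curved target. \emph{Anal. PDE} 12, 2019.
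\bibitem{DM1} R.~Donninger and F.~Moscatelli. Mode stability of self-similar wave maps without symmetry in higher dimensions. arXiv:2601.19515.
\bibitem{DM2} R.~Donninger and F.~Moscatelli. Blowup stability of wave maps without symmetry. arXiv:2601.19516.
\bibitem{DSW} R.~Donninger, B.~Sch\"orkhuber and A.~Wittenstein. Stable blowup for supercritical wave maps into perturbed spheres. arXiv:2503.04425.
\bibitem{EN} K.-J.~Engel and R.~Nagel. \emph{One-parameter semigroups for linear evolution equations}. Springer, 2000.
\bibitem{EM} M.~Engelstein and D.~Mendelson. Non-uniqueness of bubbling for wave maps. \emph{Ars Inven. Anal.}, 2022.
\bibitem{Ger} P.~Germain. On the existence of smooth self-similar blow-up profiles for the wave-map equation. arXiv:0806.4148.
\bibitem{Glo} I.~Glogi\'c. Globally stable blowup profile for supercritical wave maps in all dimensions. arXiv:2207.06952.
\bibitem{KK} I.~Kadar and L.~Kehrberger. A note on exterior stability of isolated singularity formation for nonlinear wave equations. arXiv:2602.03963.
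\bibitem{Nus} R.~D.~Nussbaum. The radius of the essential spectrum. \emph{Duke Math. J.} 37, 1970.
\bibitem{Sha} J.~Shatah. Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model. \emph{Comm. Pure Appl. Math.} 41, 1988.
\bibitem{Sim} L.~Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.} 118, 1983.
\bibitem{TS} N.~Turok and D.~Spergel. Global texture and the microwave background. \emph{Phys. Rev. Lett.} 64, 1990.
\bibitem{WKD} M.~Weissenbacher, H.~Koch and R.~Donninger. Mode stability of blow-up for wave maps in the absence of symmetry. arXiv:2503.02632.
\bibitem{Wh1} B.~White. The space of minimal submanifolds for varying Riemannian metrics. \emph{Indiana Univ. Math. J.} 40, 1991.
\bibitem{Wh2} B.~White. Nonunique tangent maps at isolated singularities of harmonic maps. \emph{Bull. Amer. Math. Soc.} 26, 1992.
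\bibitem{Wit} A.~Wittenstein. Stable blowup for the harmonic map heat flow into perturbed spheres. arXiv:2608.03332.
\end{thebibliography}

\end{document}
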